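# Fully Distributed Global Synchronization of Saturated PDE-ODE Networks from Relative Outputs Only

Claude

*Autonomous unpublished manuscript*

**Abstract.** Global synchronization is studied for networks of linear agents with saturating actuators. Each agent measures only a weighted sum of relative outputs, and no controller variables are transmitted. The agents are cascades of a stable, possibly infinite-dimensional subsystem and an ODE with arbitrary Jordan blocks on the imaginary axis. A cooperative decoupling transformation reduces the problem to the ODE subsystems. Their feedback gains follow from a Riccati equation, which each agent adapts to the control energy it has spent. The result is a single finite-dimensional, time-invariant protocol. It synchronizes the agents from all initial conditions, for every network size, every digraph with a spanning tree and all saturation levels. No minimum-phase or relative degree condition is needed. For identical finite-dimensional agents, the protocol succeeds whenever any protocol does. The design is illustrated for non-minimum-phase triple integrators with unknown diffusive actuators.

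## I. Introduction

The *synchronization of multi-agent systems (MAS)* by relative measurements is a basic task in networked control. In vehicle formations, for example, the agents sense distances to their neighbours, their actuators are limited, and they do not know the size or topology of the network. Three properties of a protocol are therefore of interest. It should be *non-collaborative*, i.e., use the measured relative outputs without transmitting controller variables. It should be *fully distributed*, or scale-free, i.e., be designed without information on the graph. Finally, it should work *globally* despite saturation. A single linear plant is globally stabilizable by bounded output feedback iff it is stabilizable, detectable and free of exponentially unstable modes [20]. This raises the question whether these conditions also yield a protocol with all three properties.

The available results give up one of these properties or restrict the agents. Without saturation, general agents are synchronized in [15] by transmitting controller states, and in [16] by a low-gain design that needs bounds on the Laplacian spectrum. With saturation, low-gain feedback gives semi-global results [19]. Global results were obtained for neutrally stable agents and double integrators on undirected or detailed balanced graphs [13], under passivity assumptions [9], and for general agents with a multi-hop relay protocol [22]. The strongest results for general saturated agents are the fully distributed global protocols in [8], [11]. Both transmit controller variables.

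Removing this transmission is difficult even without saturation. The adaptive state feedback protocol in [6] was extended to output feedback in [12], but again by exchanging observer states. For SISO agents, *linear* scale-free non-collaborative protocols exist essentially only in the neutrally stable, minimum-phase case with relative degree one [7]. The recent adaptive non-collaborative protocol in [18] admits unstable agents and bounded disturbances, but also requires minimum phase and relative degree one. The obstacle is that the relative state of an agent is driven by the unknown inputs of its neighbours. In general, no observer can reconstruct it exactly.

A related result is Deutscher's solution of the cooperative output regulation problem for parabolic agents [3]. There, a *cooperative decoupling transformation* separates an ODE from a stable PDE in a way that is compatible with the graph. What remains is a finite-dimensional simultaneous stabilization problem. It is solved by a Riccati equation containing a lower bound $\nu$ for the real parts of the relevant Laplacian eigenvalues. That design has no input constraints, requires knowledge of $\nu$, and transmits a functional of each PDE state.

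This paper answers the above question in the affirmative, and handles the PDE subsystems by a decoupling as in [3]. The decoupled state is not transmitted but roughly estimated, and each agent decreases an analogue of $\nu$ and a low-gain parameter as its own control energy grows. The proof shows that the estimation error and the saturation contribute only terms that are sublinear in the largest of these energies. In leaderless networks, it also shows that diverging adaptation parameters would have to synchronize, which leads to a contradiction. To the author's knowledge, the result is new even for ODE agents without saturation, because it places no condition on the zeros or the relative degree.

Several further ingredients are known. Node-wise monotone gains combined with a diagonal weighting of the Laplacian appear in [6]. Decreasing a gain by integrating a squared signal is the principle of adaptive low-gain control [10]. Low-gain feedback with an observer that lacks the neighbours' inputs is used in [16]. The parametric Riccati equation is due to [24], and the decoupling of a single PDE-ODE cascade is treated in [5], [14].

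Section II states the problem and the protocol, and Section III derives the required estimates. Global synchronization and the necessity of the assumptions are proved in Section IV. Section V treats unmodelled actuator dynamics, and Section VI gives an example.

### A. Graph-Theoretic Preliminaries

The network is a time-invariant digraph $\mathcal G$ with nodes $1,\dots,N$ and weights $a_{ij}\ge0$, $a_{ii}=0$, where $a_{ij}>0$ denotes an edge from $j$ to $i$. Its *Laplacian matrix* $L=[l_{ij}]$ has the elements $l_{ii}=\sum_ja_{ij}$ and $l_{ij}=-a_{ij}$, $i\ne j$. The digraph is *connected* if some node has a path to all others. A *basic component* is a strongly connected component that receives no edge from outside. The nodes outside all basic components form the set $\mathcal F$ of *followers*. The following facts are standard (see [1, Ch. 6], [2]).

- **(G1)** The kernel of $L$ consists only of the constant vectors iff $\mathcal G$ is connected.
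- **(G2)** If $\mathcal G$ is strongly connected, there are $p_i>0$ with $\sum_ip_i=1$ and $p^\top L=0$. Moreover, there is $c_0>0$ such that all vectors $u_1,\dots,u_N$ and $\bar u=\sum_ip_iu_i$ satisfy
$$\sum_{i,j}p_il_{ij}u_i^\top u_j=\tfrac12\sum_{i,j}p_ia_{ij}|u_i-u_j|^2\ge c_0\sum_i|u_i-\bar u|^2 .$$
- **(G3)** If $\mathcal F\neq\emptyset$, then $H=[l_{ij}]_{i,j\in\mathcal F}$ is a nonsingular M-matrix. Hence, there is a diagonal matrix $D>0$ with $DH+H^\top D\ge2I$.

Throughout, $|\cdot|$ is the Euclidean norm, matrices carry the spectral norm, and $\|\cdot\|_T$ is the norm of $L_2(0,T)$. A signal without index stacks the signals of all agents. The letter $c$ denotes constants that may change from line to line. They may depend on the agents, the digraph and the initial conditions (ICs), but never on time.

## II. Problem Formulation

Consider the $N$ *heterogeneous agents*

$$\dot x_i=\mathcal A_ix_i+\mathcal B_iv_i,\qquad v_i=\varphi_i(u_i)\tag{1a}$$
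$$\operatorname{col}(f_i,h_i)=\mathcal C_ix_i+\mathcal D_iv_i\tag{1b}$$
$$\dot w_i=Sw_i+f_i,\qquad y_i=Cw_i+h_i\tag{1c}$$

with input $u_i(t)\in\mathbb R^m$, output $y_i(t)\in\mathbb R^q$, ODE state $w_i(t)\in\mathbb R^n$, $n\ge1$, and actuator nonlinearity $\varphi_i$. The *PDE subsystem* (1a), (1b) is formal notation for an exponentially stable well-posed linear system with input $v_i$ on a real Hilbert space $X_i$. Boundary control, point measurements and delays are thus admitted.

Only the following standard properties of such systems are used (see [17, Chs. 2, 4]). They are linear, causal and time-invariant, and the state is continuous for $v_i\in L_{2,\mathrm{loc}}$. Free motions decay exponentially. For some $\kappa>0$ and all $T\ge0$,

$$\|x_i(T)\|^2+\|x_i\|_T^2+\|f_i\|_T^2+\|h_i\|_T^2\le\kappa\big(\|x_i(0)\|^2+\|v_i\|_T^2\big).\tag{2}$$

Furthermore, $v_i\in L_2(0,\infty)$ implies $x_i(t)\to0$, and the transfer matrix $F_i(s)$ from $v_i$ to $f_i$ is analytic in a half-plane $\operatorname{Re}s>-\alpha$, $\alpha>0$.

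The following assumptions are imposed.

- **(A1)** The spectrum $\sigma(S)$ lies on the imaginary axis, and $(C,S)$ is observable. The matrix $S$ need not be diagonalizable.
- **(A2)** There is $G\in\mathbb R^{n\times m}$ such that $(S,G)$ is controllable and $\ell^*F_i(\lambda)=\ell^*G$ for all $i$, whenever $\ell^*S=\lambda\ell^*$, $\ell\ne0$.
- **(A3)** Each $\varphi_i$ is locally Lipschitz and satisfies $|\varphi_i(u)|\le c|u|$. There is $\rho_i>0$ such that $\varphi_i(u)=u$ for $|u|\le\rho_i$.

Only $S$, $C$ and $G$ are known for the design.

*Remark 1.* Assumption (A3) covers standard saturations with different unknown levels, as well as $\varphi_i(u)=u$. For identical agents, (A2) is equivalent to the nonblocking condition $\ell^*F_1(\lambda)\ne0$, by Lemma 1 below and the Hautus test. If $\sigma(S)=\{0\}$, then (A2) concerns only the static gains, and the PDE subsystems may otherwise be arbitrary. ◁

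Agent $i$ has access only to the *relative output*

$$\zeta_i=\sum_{j=1}^Na_{ij}(y_i-y_j)=\sum_{j=1}^Nl_{ij}y_j .\tag{3}$$

The *global synchronization problem* is to achieve

$$\lim_{t\to\infty}\big(w_i(t)-w_j(t)\big)=0,\qquad\lim_{t\to\infty}\|x_i(t)\|=0,\qquad i,j=1,\dots,N,\tag{4}$$

for all ICs. It is solved by the *adaptive output feedback protocol*

$$\dot{\hat z}_i=S\hat z_i+K(\zeta_i-C\hat z_i),\qquad\hat z_i(0)\in\mathbb R^n\tag{5a}$$
$$\dot\theta_i=|u_i|^2,\qquad\theta_i(0)\ge1\tag{5b}$$
$$u_i=-G^\top Q(\theta_i)\hat z_i .\tag{5c}$$

Here, $K$ is any matrix such that $S-KC$ is Hurwitz, and $Q(\theta)$ is the positive definite solution of

$$S^\top Q+QS-\nu QGG^\top Q+\varepsilon Q=0,\qquad\nu=\theta^{-1/4},\quad\varepsilon=\theta^{-n-2}.\tag{6}$$

*Remark 2.* The protocol has order $n+1$ and is the same for all agents. The inverse $Q^{-1}$ solves a linear Lyapunov equation. A node without incoming edges and with $\hat z_i(0)=0$ applies no input and acts as a leader. Hence, (4) contains both the leaderless and the leader-follower problem. ◁

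## III. Analysis of the Adaptive Protocol

### A. Cooperative Decoupling of the ODE Subsystems

Let $f_i^0(\cdot\,;x)$ be the output $f_i$ for the IC $x\in X_i$ and $v_i=0$, and define

$$\mathcal Q_ix=\int_0^\infty\mathrm e^{-S\tau}f_i^0(\tau;x)\,\mathrm d\tau .$$

The norm of $f_i^0$ in $L_2(k,k+1)$ decays exponentially in $k$, while $\mathrm e^{-S\tau}$ grows at most polynomially. Thus, $\mathcal Q_i:X_i\to\mathbb R^n$ is bounded. This operator takes the place of the solution of the decoupling equations in [3].

**Lemma 1 (Decoupling).** *There is $G_i\in\mathbb R^{n\times m}$ such that $\xi_i=w_i+\mathcal Q_ix_i$ satisfies $\dot\xi_i=S\xi_i+G_iv_i$ for every $v_i\in L_{2,\mathrm{loc}}$. Moreover, $\ell^*G_i=\ell^*F_i(\lambda)$ whenever $\ell^*S=\lambda\ell^*$, $\ell\neq0$.*

*Proof.* For a compactly supported input $v\in L_2$, let $f^v$ be the output $f_i$ for zero IC, and set $\Lambda v=\int_0^\infty\mathrm e^{-S\tau}f^v(\tau)\,\mathrm d\tau$. The map $\Lambda$ is linear and bounded on each $L_2(0,t)$. Hence, $\Lambda v=\int_0^\infty\Phi(\tau)v(\tau)\,\mathrm d\tau$ with a locally square integrable matrix $\Phi$.

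Delaying $v$ by $\tau_0\ge0$ multiplies $\Lambda v$ by $\mathrm e^{-S\tau_0}$. Therefore, $\mathrm e^{S\tau}\Phi(\tau)$ is invariant under all shifts and equals a constant matrix $G_i$ almost everywhere.

Now fix $t$ and switch off the input $v_i$ after time $t$. The resulting output $f_i$ satisfies

$$\mathrm e^{-St}\xi_i(t)=w_i(0)+\int_0^\infty\mathrm e^{-S\tau}f_i(\tau)\,\mathrm d\tau=\xi_i(0)+\int_0^t\mathrm e^{-S\tau}G_iv_i(\tau)\,\mathrm d\tau ,$$

which proves the first claim. Finally, $\ell^*\mathrm e^{-S\tau}=\mathrm e^{-\lambda\tau}\ell^*$. With the Laplace transform $\hat v$ of $v$, this gives $\ell^*F_i(\lambda)\hat v(\lambda)=\ell^*\Lambda v=\ell^*G_i\hat v(\lambda)$ for all such $v$. ∎

Following [3], introduce the *cooperative decoupling transformation*

$$z_i=\sum_{j=1}^Nl_{ij}(w_j+\mathcal Q_jx_j).\tag{7}$$

With $\Delta_j=G_j-G$, Lemma 1 yields the ODE

$$\dot z_i=Sz_i+Gr_i+\sum_jl_{ij}\Delta_jv_j,\qquad r_i=\sum_jl_{ij}v_j ,\tag{8}$$

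which no longer contains the PDE states. The measurement reads $\zeta_i=Cz_i+\tilde h_i$ with $\tilde h_i=\sum_jl_{ij}(h_j-C\mathcal Q_jx_j)$. Consequently, the estimation error $e_i=z_i-\hat z_i$ obeys

$$\dot e_i=(S-KC)e_i+\sum_jl_{ij}G_jv_j-K\tilde h_i .\tag{9}$$

### B. Properties of the Riccati Equation

The next lemma collects the required properties of (6). Bounds of the type (a) and (b) are known from [23], [24]. A proof is included, since it also gives (c).

**Lemma 2 (Parametrized feedback gain).** *Equation (6) has a unique positive definite solution, which is smooth in $\theta>0$. For all $\theta\ge1$ and all $j$,*

- *(a) $\|Q\|\le c\,\varepsilon/\nu\le c\,\theta^{-2}$,*
- *(b) $-\dfrac c\theta Q\le\dfrac{\mathrm dQ}{\mathrm d\theta}\le-\dfrac1{2\theta}Q$,*
- *(c) $\|Q^{1/2}\Delta_j\|^2\le c\,\varepsilon\,\theta^{-2}$,*

*with $c$ independent of $\theta$.*

*Proof.* Put $P=\nu Q$ and $W=P^{-1}$. Then (6) is equivalent to

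$$SW+WS^\top+\varepsilon W=GG^\top .\tag{10}$$

Its unique solution $W=\int_0^\infty\mathrm e^{-\varepsilon t}\mathrm e^{-St}GG^\top\mathrm e^{-S^\top t}\mathrm dt$ is smooth in $\varepsilon>0$ and positive definite by controllability.

Let $\varepsilon\le1$ and $M=P^{1/2}SP^{-1/2}$. By (10),

$$M+M^\top=P^{1/2}GG^\top P^{1/2}-\varepsilon I .$$

Since $\operatorname{tr}S=0$, taking traces gives $\operatorname{tr}(G^\top PG)=n\varepsilon$. Hence, $-\varepsilon I\le M+M^\top\le(n-1)\varepsilon I$. Consider a Schur form $U^*MU=\Omega+R$, with $\Omega$ diagonal and $R$ strictly upper triangular. As $\Omega$ is purely imaginary, $R+R^*=U^*(M+M^\top)U$. This implies $\|R\|\le c\varepsilon$ and $\|M\|\le c$.

(a) For $0\le k<n$, one has $\|P^{1/2}S^kG\|=\|M^kP^{1/2}G\|\le c\sqrt\varepsilon$. The controllability matrix has a right inverse, so that $\|P\|\le c\varepsilon$.

(b) Differentiating (10) with respect to $\varepsilon$ and solving the resulting Lyapunov equation gives

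$$P^{-1/2}\frac{\mathrm dP}{\mathrm d\varepsilon}P^{-1/2}=\int_0^\infty\mathrm e^{-\varepsilon t}\mathrm e^{-Mt}\mathrm e^{-M^\top t}\,\mathrm dt .$$

The bound $M+M^\top\le(n-1)\varepsilon I$ shows that the integrand is at least $\mathrm e^{-n\varepsilon t}I$. For an upper bound, expand $\mathrm e^{-(\Omega+R)t}$ by iterated variation of constants (cf. [21]). The factors $\mathrm e^{-\Omega\tau}$ are diagonal and unitary, and terms with $n$ factors $R$ vanish. Thus, $\|\mathrm e^{-Mt}\|\le\sum_{k<n}(c\varepsilon t)^k/k!$. Together,

$$\frac{P}{n\varepsilon}\le\frac{\mathrm dP}{\mathrm d\varepsilon}\le\frac{cP}{\varepsilon}.$$

Claim (b) now follows from $Q=\theta^{1/4}P(\theta^{-n-2})$ and $\frac14-\frac{n+2}n\le-\frac12$.

(c) Let $\pi$ be the real monic polynomial with a simple root at each distinct eigenvalue of $S$. The left null space of $\pi(S)$ is spanned by the left eigenvectors of $S$. By (A2) and Lemma 1, these annihilate $\Delta_j$. Hence, $\Delta_j=\pi(S)Y_j$ for some constant matrix $Y_j$. Since $\pi(\Omega)=0$, one has $\|\pi(M)\|=\|\pi(\Omega+R)-\pi(\Omega)\|\le c\varepsilon$. Therefore,

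$$\|P^{1/2}\Delta_j\|=\|\pi(M)P^{1/2}Y_j\|\le c\,\varepsilon^{3/2},$$

and (c) follows from $\varepsilon^2/\nu\le\theta^{-2}$. ∎

### C. Energy Estimates for the Networked Controlled MAS

The size of a solution is measured by the nondecreasing function

$$\Theta(t)=\max_i\theta_i(t)\ge1 .$$

**Lemma 3 (Well-posedness).** *For all ICs, the closed loop (1), (3), (5) has a unique solution on a maximal interval $[0,T_{\max})$. If $\Theta$ is bounded on this interval, then $T_{\max}=\infty$.*

*Proof.* Write (5a), (5b) as an integral equation for $(\hat z,\theta)$ in a small ball around the IC in $C[0,T]$, $T\le1$. On this ball, $v$ is a Lipschitz function of $(\hat z,\theta)$. By (1c) and (2), the map $v\mapsto\zeta$ is affine and bounded in $L_2(0,T)$, uniformly in $T\le1$. Hence, the integral operator moves the IC by $O(\sqrt T)$ and has a Lipschitz constant $O(T)$. The contraction principle applies for small $T$.

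If $T_{\max}<\infty$ and $\Theta$ is bounded, then $u,v\in L_2(0,T_{\max})$. All states then have limits at $T_{\max}$, from which the solution can be continued. ∎

In what follows, all times lie in $[0,T_{\max})$. From (5b) and (A3), one obtains $\|u\|_t^2+\|v\|_t^2\le c\,\Theta(t)$. Then (2) bounds $\tilde h$ in the same way. Since $S-KC$ in (9) is Hurwitz, this gives

$$\|u\|_t^2+\|v\|_t^2+\|e\|_t^2+|e(t)|^2\le c\,\Theta(t).\tag{11}$$

Introduce $\varepsilon_i=\theta_i^{-n-2}$, $V_i=z_i^\top Q(\theta_i)z_i$ and $d_i=G^\top Q(\theta_i)e_i$. By (5c) and Lemma 2(a),

$$G^\top Q(\theta_i)z_i=d_i-u_i,\qquad|d_i|\le c\,\theta_i^{-2}|e_i| .\tag{12}$$

Differentiating $V_i$ along (8) and using (6) and Lemma 2(b) yields

$$\dot V_i\le-\varepsilon_iV_i+\theta_i^{-1/4}|d_i-u_i|^2+2(d_i-u_i)^\top r_i+2z_i^\top Q(\theta_i)\sum_jl_{ij}\Delta_jv_j-\frac{\dot\theta_i}{2\theta_i}V_i .$$

By Young's inequality and Lemma 2(c), the term containing the $\Delta_j$ is at most $\frac12\varepsilon_iV_i+c\,\theta_i^{-2}|v|^2$. With (12) and $|u_i|^2=\dot\theta_i$, the *dissipation inequality*

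$$\dot V_i+\frac{\dot\theta_i}{2\theta_i}V_i+\frac{\varepsilon_i}2V_i\le-2u_i^\top r_i+2\theta_i^{-1/4}\dot\theta_i+\theta_i^{-2}g\tag{13}$$

results almost everywhere. Therein, $g=c(|e|^2+|v|^2)$, and $\int_0^tg\,\mathrm d\tau\le c\,\Theta(t)$ by (11).

The last term in (13) is not small while $\theta_i$ lags far behind $\Theta$. During that time, however, agent $i$ has spent little energy. To exploit this, fix $T$ and let $t_i=t_i(T)$ be the first time in $[0,T]$ at which $\theta_i\ge\Theta(T)^{1/2}$. Set $t_i=T$ if there is no such time.

**Lemma 4 (Sublinear energy estimates).** *For every digraph, all $i$ and all $T<T_{\max}$,*

$$\|\varphi_i(u_i)-u_i\|_T\le c\,\Theta(T)^{1/4}\tag{14}$$

$$\int_0^Tu_i^\top r_i\,\mathrm dt+\frac14\int_{t_i}^T\varepsilon_iV_i\,\mathrm dt\le c\,\Theta(T)^{3/4}.\tag{15}$$

*Proof.* Multiplying (13) by $\theta_i^{1/2}$ gives

$$\frac{\mathrm d}{\mathrm dt}\big(\theta_i^{1/2}V_i\big)\le\theta_i^{1/2}\big(2|u_i||r_i|+2\dot\theta_i\big)+g .$$

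Integrate over $[0,t]$, using the monotonicity of $\theta_i$, $\|u_i\|_t^2\le\theta_i(t)$ and $\|r_i\|_t^2\le c\,\Theta(t)$. This yields

$$V_i(t)\le c\big(\theta_i(t)^{1/2}\Theta(t)^{1/2}+\theta_i(t)^{-1/2}\Theta(t)\big).\tag{16}$$

In particular, $V_i\le c\,\Theta$. By (11), (12) and Lemma 2(a),

$$|u_i|^2\le c\|Q(\theta_i)\|V_i+2|d_i|^2\le c\,\theta_i^{-2}\Theta .$$

Hence, $|u_i(t)|>\rho_i$ at a time $t\le T$ implies $\theta_i(t)\le c\,\Theta(T)^{1/2}$. The times satisfying the latter inequality form an initial interval, possibly empty. On it, the integral of $|u_i|^2=\dot\theta_i$ is at most $c\,\Theta(T)^{1/2}$. Together with (A3), this proves (14).

To prove (15), note that $\|u_i\|_{t_i}^2\le\Theta(T)^{1/2}$. The Cauchy–Schwarz inequality gives

$$\int_0^{t_i}|u_i^\top r_i|\,\mathrm dt\le c\,\Theta(T)^{3/4},$$

which settles the case $t_i=T$. Let $t_i<T$. If $t_i=0$, then $V_i(t_i)\le c$. Otherwise, $\theta_i(t_i)=\Theta(T)^{1/2}$, and (16) gives $V_i(t_i)\le c\,\Theta(T)^{3/4}$. On $[t_i,T]$, one has $\theta_i^{-2}\le\Theta(T)^{-1}$. Integrating (13) over this interval therefore leads to

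$$2\int_{t_i}^Tu_i^\top r_i\,\mathrm dt+\frac12\int_{t_i}^T\varepsilon_iV_i\,\mathrm dt\le V_i(t_i)+\frac83\Theta(T)^{3/4}+c .$$

Combining the estimates on both intervals proves (15). ∎

## IV. Global Synchronization

### A. Leaderless Strongly Connected Networks

In a strongly connected network, (15) and (G2) control only the differences of the inputs. Their common part is treated by showing that the gains become asymptotically equal if $\Theta$ diverges.

**Lemma 5 (Boundedness of the adaptation).** *If $\mathcal G$ is strongly connected, then $\Theta$ is bounded on $[0,T_{\max})$.*

*Proof.* By (11) and (14), replacing $r_i$ in (15) with $\sum_jl_{ij}u_j$ changes the integral by at most $c\,\Theta(T)^{3/4}$. Multiply by $p_i$, sum over $i$ and apply (G2). For all $T$, this gives

$$\sum_i\|u_i-\bar u\|_T^2+\sum_i\int_{t_i}^T\varepsilon_iV_i\,\mathrm dt\le c\,\Theta(T)^{3/4}.\tag{17}$$

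Consequently,

$$|\theta_i(t)-\theta_j(t)|\le c+\|u_i-u_j\|_t\,\|u_i+u_j\|_t\le c\,\Theta(t)^{7/8},$$

so that

$$0\le1-\theta_i(t)/\Theta(t)\le c\,\Theta(t)^{-1/8}.\tag{18}$$

By Lemma 2(b), $Q(\theta)$ is nonincreasing, and $\theta^{k}Q(\theta)$ is nondecreasing for some $k\ge1$. Hence, $E_i=Q(\theta_i)-Q(\Theta)$ satisfies

$$0\le E_i\le\big(1-(\theta_i/\Theta)^k\big)Q(\theta_i)\le c\,\Theta^{-1/8}Q(\theta_i).$$

With Lemma 2(a), it follows that

$$|E_iz_i|^2\le\|E_i\|\,z_i^\top E_iz_i\le c\,\Theta^{-1/4}\theta_i^{1/4}\varepsilon_iV_i\le c\,\varepsilon_iV_i .$$

The transformation (7) and $p^\top L=0$ imply $\sum_ip_iz_i=0$. Therefore, (12) gives

$$\bar u=\sum_ip_i\big(d_i-G^\top E_iz_i\big),\qquad|\bar u|^2\le c\sum_i\big(\varepsilon_iV_i+\theta_i^{-4}|e_i|^2\big).\tag{19}$$

Suppose that $\Theta$ is unbounded. For $\Theta(T)$ large, choose $T_0<T$ with $\Theta(T_0)=\Theta(T)/2$. By (18), all agents satisfy

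$$\theta_i(T_0)\ge\Theta(T)/4\ge\Theta(T)^{1/2},$$

and hence $t_i\le T_0$. Then (11), (17) and (19) yield $\int_{T_0}^T|\bar u|^2\,\mathrm dt\le c\,\Theta(T)^{3/4}$. For an agent with $\theta_i(T)=\Theta(T)$, this and (17) lead to

$$\tfrac12\Theta(T)\le\theta_i(T)-\theta_i(T_0)=\int_{T_0}^T|u_i|^2\,\mathrm dt\le c\,\Theta(T)^{3/4}.$$

This is impossible for large $\Theta(T)$. ∎

### B. Arbitrary Digraphs

The main result is obtained by treating the basic components first and the followers afterwards.

**Theorem 1 (Fully distributed global synchronization).** *Let (A1)–(A3) hold. For every $N$, every digraph and all ICs, the closed loop (1), (3), (5) has a unique solution on $[0,\infty)$. Each $\theta_i$ converges to a finite value, and*

$$u_i(t)\to0,\qquad\hat z_i(t)\to0,\qquad\|x_i(t)\|\to0,\qquad\sum_jl_{ij}w_j(t)\to0 .$$

*If the digraph is connected, then (4) holds and $y_i-y_j\in L_2(0,\infty)$ for all $i,j$.*

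*Proof.* Each basic component is an autonomous, strongly connected network of the same form. Lemma 5 applies to it, with $\Theta$ formed from its own agents. Hence, $u_i,v_i\in L_2(0,T_{\max})$ for $i\notin\mathcal F$. For the whole network, this gives

$$\Theta(T)\le c+\|u_{\mathcal F}\|_T^2,\tag{20}$$

where $u_{\mathcal F}$ stacks the inputs of the followers.

If $\mathcal F\ne\emptyset$, multiply (15) by the diagonal elements of $D$ from (G3) and sum over $\mathcal F$. The inputs of the basic components contribute at most $c\|u_{\mathcal F}\|_T\le c\,\Theta(T)^{1/2}$. Therefore,

$$\|u_{\mathcal F}\|_T^2\le\|DH\|\,\|u_{\mathcal F}\|_T\,\|v_{\mathcal F}-u_{\mathcal F}\|_T+c\,\Theta(T)^{3/4}.\tag{21}$$

By (11) and (14), the right-hand side is at most $c\,\Theta(T)^{3/4}$. Then (20) gives $\Theta(T)\le c\,\Theta(T)^{3/4}$. Thus, $\Theta$ is bounded in either case, and $T_{\max}=\infty$ by Lemma 3. The monotone functions $\theta_i$ converge.

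By (2) and (11), the signals $u$, $v$, $e$, $x_i$ and $h_i$ belong to $L_2(0,\infty)$, and $x_i(t)\to0$. Since $\varepsilon_i$ is bounded away from zero, integrating (13) shows that $V_i$ is integrable. The matrices $Q(\theta_i)$ are uniformly positive definite, so that $z_i\in L_2$. By (8) and (9), also $\dot z_i,\dot e_i\in L_2$. Hence, $z_i$ and $e_i$ tend to zero, and so do $\hat z_i$ and $u_i$.

Finally, (7) shows that $\sum_jl_{ij}w_j$ tends to zero and belongs to $L_2$. For a connected digraph, (G1) transfers both properties to $w_i-w_j$. The claim for the outputs follows from (1c). ∎

### C. Necessity of the Solvability Conditions

Consider the classical setting of identical finite-dimensional agents

$$\dot\chi_i=A\chi_i+B\operatorname{sat}(u_i),\qquad y_i=C_a\chi_i\tag{22}$$

with the standard saturation. If $A$ is Hurwitz, then $u_i=0$ synchronizes the agents, so this case is excluded.

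**Theorem 2 (Exact solvability conditions).** *Let $N\ge2$ and let $A$ not be Hurwitz. The following statements are equivalent.*

1. *There are causal protocols $\zeta_i\mapsto u_i$ that achieve $\chi_i-\chi_j\to0$ for all $i,j$ and all ICs of (22). They may be time-varying, differ between agents and depend on $\mathcal G$.*
2. *The pair $(A,B)$ is stabilizable, $(C_a,A)$ is detectable, $A$ has no eigenvalue with positive real part, and $\mathcal G$ is connected.*

*If they hold, synchronization is achieved by a protocol (5) that depends only on $(A,B,C_a)$.*

*Proof.* Assume 2. In suitable coordinates, $A=\operatorname{bdiag}(A_s,S)$, $B=\operatorname{col}(B_s,G)$ and $C_a=[\,C_s\;\;C\,]$, with $A_s$ Hurwitz and $\sigma(S)$ on the imaginary axis. This is (1) with $f_i=Gv_i$ and $h_i=C_sx_i$. Assumptions (A1)–(A3) hold, and Theorem 1 applies.

Assume 1. If $\ell^*A=\lambda\ell^*$ with $\ell\ne0$ and $\operatorname{Re}\lambda\ge0$, then $\delta=\ell^*(\chi_1-\chi_2)$ obeys

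$$\dot\delta=\lambda\delta+\ell^*B\big(\operatorname{sat}(u_1)-\operatorname{sat}(u_2)\big).$$

If $\ell^*B=0$, then $|\delta|$ does not decrease. If $\operatorname{Re}\lambda>0$, then $|\delta|$ diverges for large $|\delta(0)|$, since the forcing is bounded. Both cases contradict 1.

Next, add $b_i\mathrm e^{At}\chi^0$ to each $\chi_i$ in a closed-loop solution, where $b\in\mathbb R^N$ is nonconstant and $\mathrm e^{At}\chi^0\not\to0$. If $(C_a,A)$ is not detectable, $\chi^0$ can be chosen unobservable. If $\mathcal G$ is not connected, $b$ can be chosen in $\ker L$ by (G1). In either case all $\zeta_i$ are unchanged, so that a second closed-loop solution results. The two solutions cannot both synchronize, which again contradicts 1. ∎

## V. Robust Leader-Follower Synchronization

Assumption (A2) prescribes the transfer behaviour at the eigenvalues of $S$ exactly. For the followers, this can be relaxed. Replace their actuators by

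$$v_i=\Gamma_i[\varphi_i(u_i)],\qquad i\in\mathcal F,\tag{23}$$

where each $\Gamma_i$ is an unknown exponentially stable well-posed linear system with an arbitrary IC.

**Theorem 3 (Robust global synchronization).** *Let (A1)–(A3) hold, and let the transfer matrices in (23) satisfy $\|\Gamma_i-I\|_{H_\infty}\le\gamma$, where $\gamma\|DH\|<1$ and $D$ is as in (G3). Then all conclusions of Theorem 1 remain valid.*

*Proof.* The map $\varphi_i(u_i)\mapsto v_i$ is causal, affine and bounded in $L_2$. Hence, Lemma 3 and (11) remain valid. The derivation of Lemma 4 uses $v$ only through (8), (9) and (11), so that (14) and (15) hold as well. The basic components are unchanged, and (20), (21) follow as before. By (14),

$$\|v_{\mathcal F}-u_{\mathcal F}\|_T\le\gamma\|u_{\mathcal F}\|_T+c\,\Theta(T)^{1/4}.$$

Inserting this in (21) gives

$$\big(1-\gamma\|DH\|\big)\|u_{\mathcal F}\|_T^2\le c\,\Theta(T)^{3/4}.$$

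In view of (20), $\Theta$ is bounded. The rest of the proof of Theorem 1 is unchanged. ∎

## VI. Example

Consider triple integrators that are actuated through a diffusion process with a saturated boundary input,

$$\partial_tx_i(\eta,t)=\mu_i\,\partial_\eta^2x_i(\eta,t),\qquad\eta\in(0,1)$$
$$\partial_\eta x_i(0,t)=0,\qquad\partial_\eta x_i(1,t)=\beta_i\big(\varphi_i(u_i(t))-x_i(1,t)\big)$$
$$\dot w_{i,1}=w_{i,2},\qquad\dot w_{i,2}=w_{i,3},\qquad\dot w_{i,3}=x_i(0,t),\qquad y_i=w_{i,1}-w_{i,2}.$$

The parameters $\mu_i,\beta_i>0$ and the levels of the saturations $\varphi_i$ are unknown and may differ between the agents. The energy estimate

$$\frac{\mathrm d}{\mathrm dt}\|x_i\|^2\le\mu_i\big(\beta_iv_i^2-\beta_ix_i(1,t)^2-2\|\partial_\eta x_i\|^2\big)$$

and the Poincaré and trace inequalities show that the PDE subsystem is well-posed and exponentially stable in $L_2(0,1)$. With $G=[0\;\;0\;\;1]^\top$, its transfer matrix is

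$$F_i(s)=\frac{G}{\cosh\omega_i+\beta_i^{-1}\omega_i\sinh\omega_i},\qquad\omega_i=\sqrt{s/\mu_i}.$$

Since $\sigma(S)=\{0\}$ and $F_i(0)=G$, (A2) holds for all parameter values. The agents have a triple pole at the origin, a zero at $s=1$ and no finite relative degree. They therefore violate the assumptions of the non-collaborative designs in [7], [18]. Even a single triple integrator cannot be globally stabilized by saturated linear state feedback [4].

For $C=[1\;\;{-1}\;\;0]$, the gain $K=[7\;\;4\;\;1]^\top$ places all eigenvalues of $S-KC$ at $-1$. Solving (6) gives $\nu G^\top Q=[\varepsilon^3\;\;3\varepsilon^2\;\;3\varepsilon]$ with $\varepsilon=\theta^{-5}$. Thus, the protocol consists of the observer (5a) and

$$u_i=-\theta_i^{1/4}\big(\theta_i^{-15}\hat z_{i,1}+3\theta_i^{-10}\hat z_{i,2}+3\theta_i^{-5}\hat z_{i,3}\big),\qquad\dot\theta_i=u_i^2 .$$

By Theorem 1, this fourth-order controller synchronizes any number of these agents on any connected digraph and from all ICs. The operators $\mathcal Q_i$ are needed only in the proof and do not have to be computed.

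## VII. Concluding Remarks

For saturated linear agents, the conditions for stabilizing one plant by bounded output feedback also suffice to synchronize every connected network, without transmitted controller variables and without knowledge of the graph. The results assert global convergence. They give no convergence rate and no Lyapunov stability of the synchronized motion, and the exponents in (6) were chosen to simplify the proof. As with other monotone adaptation laws, persistent noise may cause $\theta_i$ to drift. Modifications that prevent this drift are of interest, as are extensions to time-varying digraphs and to exponentially unstable agents with unconstrained inputs.
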